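\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cpt}{\mathrm{cpt}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
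\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cInd}{c-Ind}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[A Brauer permutation lemma for $p$-adic groups]{A Brauer permutation lemma for $p$-adic groups, in every residual characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split simply connected group over a $p$-adic field, with no condition on $p$. We give an exact formula for the action of an automorphism $\sigma$ of $\C$ on the elliptic representations of $G$ and of its Levi subgroups. The formula is an alternating sum, over the faces of a chamber, of numbers of $\sigma$-fixed characters of finite quotients of parahoric subgroups. It is the Euler characteristic of a description of chamber homology at each finite depth and in each degree.

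When $\sigma$ has infinite order on the $p$-power roots of unity, the sum does not depend on the depth once the depth is large. Its value is the group side of a numerical Local Langlands Correspondence which makes sense at the bad primes of the exceptional groups. We do not prove that it equals the Galois side.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a finite extension of $\Q_p$, let $\bG$ be a connected reductive $F$-group, and put $G=\bG(F)$. The Local Langlands Conjecture asks for a bijection
\[
\Irr(G)\longleftrightarrow\Phi_{\mathrm e}(G)
\]
between irreducible smooth representations and enhanced $L$-parameters. A semisimple parameter is attached to every representation in \cite{FS21}. A bijection is known in particular:
\begin{itemize}
\item for $\GL_n$ \cite{HT01,Hen00} and for quasi-split classical groups \cite{Art13};
\item for $\rG_2$, explicitly if $p\ne2,3$ \cite{AX22}, and for all $p$ by \cite{GS23,Tak26};
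\item for all groups when $p$ is large \cite{Mis26}; see also \cite{CF26} for the Fargues--Scholze parameters of tame supercuspidal representations.
\end{itemize}
For $\mathrm F_4$, $\mathrm E_6$, $\mathrm E_7$ and $\mathrm E_8$ these works leave open the primes dividing the order of the Weyl group, where the exhaustion theorem of \cite{Fin21} does not apply.

For $\GL_n$ the bijection was preceded by a count, Henniart's numerical correspondence \cite{Hen88}, which compares the finite sets cut out on the two sides by bounding the conductor. For other groups the natural substitute is the depth, but the correspondence does not preserve depth, already for $\SL_2$ with $p=2$ \cite{AMPS17}. Here we use fields of rationality. The correspondence is expected to commute with $\Aut(\C)$ at every prime, and most elements of $\Aut(\C)$ fix only finitely many Bernstein components. The purpose of this article is to count what they fix.

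\subsection{Main results}
From now on $\bG$ is split, semisimple and simply connected. For a Levi subgroup $M$, let $\cE_m(M)$ be the span of the characters of the irreducible representations of $M$ of depth at most $m$, restricted to the compact elliptic regular elements. It is finite-dimensional and carries commuting linear actions of $\Aut(\C)$ and of $W(M)=\mathrm N_G(M)/M$; see \S\ref{subsec:elliptic}. For $\sigma\in\Aut(\C)$ put
\begin{equation}\label{eq:L}
L_m(\sigma):=\sum_M\frac1{|W(M)|}\sum_{w\in W(M)}\det(1-w\mid\fa_M)\,\tr\bigl(w\sigma\mid\cE_m(M)\bigr),
\end{equation}
where $M$ runs over the conjugacy classes of Levi subgroups. The term $M=G$ is $\tr(\sigma\mid\cE_m(G))$. It is the number of $\sigma$-fixed discrete series of depth at most $m$, plus a contribution of the elliptic tempered representations induced from proper Levi subgroups.

Fix a chamber $C$ of the building. Write $u_p\in\Z_p^\times$ for the exponent by which $\sigma$ acts on the $p$-power roots of unity. We obtain the following result (see Theorem~\ref{thm:main}).

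\begin{theorem}\label{thm:intro}
For every $p$, every $\sigma\in\Aut(\C)$ and every integer $m\ge0$,
\begin{equation}\label{eq:main}
L_m(\sigma)=\sum_{c\subset\overline C}(-1)^{\dim c}\,\bigl|\Irr(G_c/G_{c,m+})^\sigma\bigr|,
\end{equation}
where $c$ runs over the faces of $C$. If $u_p$ is not a root of unity, then $\sigma$ fixes finitely many Bernstein components, and both sides are independent of $m$ for $m$ large.
\end{theorem}

Thus:
\begin{enumerate}
\item by Brauer's lemma for finite groups, the right side of \eqref{eq:main} counts conjugacy classes stable under a power map, so no representation has to be constructed;
\item the limit $L(\sigma)$ of $L_m(\sigma)$ makes no reference to depth, and a correspondence compatible with parabolic induction, unramified twists and $\Aut(\C)$ turns it into a count of enhanced parameters;
\item the formula applies to wild supercuspidal representations for which no tame construction is available, for instance those of $\mathrm E_8(\Q_2)$.
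\end{enumerate}

This is less than one would like. We do not construct the correspondence at the bad primes, and we do not show that $L(\sigma)$ equals the count on the Galois side. Theorem~\ref{thm:intro} settles the group side only.

The closest earlier works are the following.
\begin{enumerate}
\item Higson--Nistor \cite{HN96} and Schneider \cite{Sch96} relate the cyclic homology of the Hecke algebra to chamber homology. Their complexes use all depths at once, and their terms are infinite-dimensional. We prove that the subcomplex of depth $m$ computes exactly the part of depth at most $m$ (Theorem~\ref{thm:homology}). This is what allows traces to be taken.
\item In degree $0$, closely related statements are due to Dat \cite{Dat00}, He \cite{He18} and Ciubotaru--He \cite{CH21}. Formula \eqref{eq:main} needs all degrees.
\item Our projector is built from the consistent systems of idempotents of Meyer--Solleveld \cite{MS10}, which extend \cite{SS97}. The new point is to apply their theory to operators which combine averaging with restriction of support. The cancellation in Lemma~\ref{lem:stable} adapts the one used by Bezrukavnikov--Kazhdan--Varshavsky for the depth projector \cite{BKV16}.
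\item The higher characters of \S\ref{subsec:higher} go back to Nistor \cite{Nis01}. That they detect all classes is a theorem of Solleveld \cite{Sol24}.
\item Fields of rationality of representations of $p$-adic groups are studied in \cite{ST14,Bin16,KSV25}, where one finds finiteness and counting results for classical groups. The shape of \eqref{eq:main} is that of the alternating sums of Kn\"orr--Robinson \cite{KR89}.
\end{enumerate}

\bigbreak\noindent{\sc Notation.}
Let $\fo$ be the ring of integers of $F$, $\fp$ its maximal ideal, $q=|\fo/\fp|$, and $v$ the normalized valuation. Let $\cB$ be the building of $G$, and $\cA$ the apartment of a split maximal torus $T$. For a point or a facet $y$, the stabilizer $G_y$ is a parahoric subgroup and fixes $y$ pointwise, since $\bG$ is simply connected. We write $G_{y,t}$ and $G_{y,t+}$ for the Moy--Prasad subgroups \cite{MP94}, and $U_\psi$ for the subgroup attached to an affine root $\psi$.

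We fix an integer $m\ge0$ and put $U_y:=G_{y,m+}$. For $y\in\cA$ this group is generated by $T_{m+}$ and the $U_\psi$ with $\psi(y)>m$. It depends only on the facet of $y$.

For a Levi subgroup $M$, let $M^{\cpt}$ be its set of compact elements, $M^1$ the intersection of the kernels of its unramified characters, $A_M$ its split centre, and $\fa_M:=(M/M^1)\otimes\C$. We write $\ii_P^G$ for normalized induction, $\Theta_\eta$ for the character of $\eta$, and $e_K$ for the Haar probability measure of a compact group $K$.

\section{Review on representations of \texorpdfstring{$p$}{p}-adic groups}

\subsection{Galois conjugation}
Let $\sigma\in\Aut(\C)$, and let $u\in\widehat\Z^\times$ be defined by $\sigma(\zeta)=\zeta^u$ on roots of unity. For a compact element $g$ the power $g^u$ is defined, and it has the same centralizer as $g$. On a profinite group, $g\mapsto g^u$ is a homeomorphism which preserves the Haar measure and commutes with continuous homomorphisms. For a function $f$ on compact elements we put
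\[
(\sigma f)(g):=f(g^u).
\]
This action is $\C$-linear. If $\tau$ is an irreducible character of a finite group, then $\sigma\tau$ is its Galois conjugate. Restricting to compact open subgroups, we deduce that
\begin{equation}\label{eq:adams}
\Theta_{\sigma\eta}=\sigma\Theta_\eta\quad\text{on }M^{\cpt}
\end{equation}
for every representation $\eta$ of $M$ of finite length.

\subsection{Elliptic spaces}\label{subsec:elliptic}
\begin{definition}
Let $R(M)$ be the complexified Grothendieck group of representations of $M$ of finite length. We denote by $\cE(M)$ its image under the map which restricts characters to the compact elliptic regular elements of $M$.
\end{definition}

We use Kazhdan's theorem: a virtual representation with a central character, whose character vanishes on the elliptic regular set, is a combination of properly induced representations (\cite[Theorem~A]{Kaz86}; see \cite[\S III.4]{SS97} for groups with centre).

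\begin{lemma}\label{lem:kernel}
The kernel of $R(M)\to\cE(M)$ is spanned by the properly induced representations and by the differences $\eta-\eta\otimes\chi$ with $\chi$ unramified.
\end{lemma}
\begin{proof}
These elements lie in the kernel. Conversely let $\Theta$ lie in the kernel. Translation by the maximal compact subgroup of $A_M$ preserves the compact elliptic set, so we may assume that this subgroup acts by a single character. After twisting the constituents of $\Theta$, we may assume that $A_M$ acts by a single character. Now average $\Theta$ over the finite group of unramified characters trivial on $A_M$. The result is supported on $M^1A_M$. An elliptic element of $M^1$ is compact, so the result vanishes on all elliptic regular elements, and Kazhdan's theorem applies.
\end{proof}

By the lemma, $\cE(M)$ is graded by the Bernstein components of $M$. Recall that $\eta$ has depth at most $m$ if it has a non-zero $M_{y,m+}$-fixed vector for some $y$, and that depth is preserved by parabolic induction \cite{MP96}. Hence $\cE_m(M)$ is a sum of graded pieces. It is finite-dimensional by \cite{BDK86}. By \eqref{eq:adams}, $\sigma$ acts on $\cE_m(M)$ and sends the class of $\eta$ to that of $\sigma\eta$.

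\begin{remark}
By \cite{Art93}, $\cE(G)$ has an orthogonal basis made of the discrete series and of virtual representations attached to regular elements of $R$-groups. The group $\Aut(\C)$ permutes the discrete series (a theorem of Clozel, see \cite[\S3.2]{KSV25}). This explains the description of $\tr(\sigma\mid\cE_m(G))$ given in the introduction.
\end{remark}

\subsection{Consistent systems of idempotents}
For facets $x,y$, let $H(x,y)$ be the intersection of the apartments containing them. Inside one such apartment it is the intersection of the half-apartments containing $x$ and $y$. The group $G_x\cap G_y$ fixes it pointwise. A subcomplex is \emph{convex} if it contains $H(x,y)$ whenever it contains $x$ and $y$.

Let $V$ be a smooth $G$-module. An equivariant family of idempotents $\eps_x\in\operatorname{End}(V)$, indexed by the vertices, is \emph{consistent} if
\begin{enumerate}
\item[(a)] $\eps_x$ and $\eps_y$ commute when $x,y$ lie in the closure of a common facet;
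\item[(b)] $\eps_x\eps_z\eps_y=\eps_x\eps_y$ when $z\in H(x,y)$ is adjacent to $x$.
\end{enumerate}
For a facet $c$, let $\eps_c$ be the product of the $\eps_x$ over its vertices.

\begin{theorem}[{\cite[Theorems 2.4 and 2.12]{MS10}}]\label{thm:MS}
Let $(\eps_x)$ be consistent and let $\Sigma$ be a convex subcomplex.
\begin{enumerate}
\item The cellular chain complex of $\Sigma$ with coefficients $c\mapsto\eps_cV$ is a resolution of $\sum_{x\in\Sigma}\eps_xV$.
\item If $\Sigma$ is finite, then $p_\Sigma:=\sum_{c\subset\Sigma}(-1)^{\dim c}\eps_c$ is an idempotent, with image $\sum_{x\in\Sigma}\eps_xV$ and kernel $\bigcap_{x\in\Sigma}\ker\eps_x$.
\end{enumerate}
\end{theorem}

The same holds for Levi subgroups. The basic example is $\eps_x=e_{U_x}$ \cite[\S2.2]{MS10}.

\subsection{Higher characters}\label{subsec:higher}
Let $H_i(G,-)$ be the derived functors of coinvariants on smooth representations. Put $\cC:=C_c^\infty(G^{\cpt})$, with the conjugation action. Since $G^{\cpt}$ is open and closed, $\cC$ is a direct summand of $C_c^\infty(G)$.

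Let $P=MN$ be a parabolic subgroup and $\eta$ a representation of $M$ of finite length. For $f\in\cC$ put
\[
f^P(a):=\int_Nf(an)\,dn\quad(a\in M),\qquad D_{P,\eta}(f):=\tr\eta(f^P).
\]
The modulus character is trivial on $M^{\cpt}$, and $D_{P,\eta}$ depends only on $\Theta_\eta|_{M^{\cpt}}$. Sending $f$ to $g\mapsto D_{P,\eta}(f(g\,\cdot\,g^{-1}))$ gives a $G$-map from $\cC$ to the smooth densities on $G/P$. By Shapiro's lemma the homology of the latter module is $H_i(P,\C)$, which maps to $H_i(M/M^1,\C)=\bigwedge^i\fa_M$. The composite is the \emph{higher character}
\[
\ch_{M,\eta}\colon H_i(G,\cC)\longrightarrow\textstyle\bigwedge^i\fa_M.
\]

We recall Solleveld's theorem \cite[Introduction]{Sol24}. Let $\cH(G)$ be the Hecke algebra. The family $\pi_\chi=\ii_P^G(\eta\otimes\chi)$, where $\chi$ runs over the torus $X_{\mathrm{nr}}(M)$ of unramified characters, defines a map
\begin{equation}\label{eq:family}
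HH_i(\cH(G))\to\Omega^i(X_{\mathrm{nr}}(M)),\qquad
a_0\otimes\dots\otimes a_i\mapsto\tfrac1{i!}\tr\bigl(\pi_\chi(a_0)\,d\pi_\chi(a_1)\cdots d\pi_\chi(a_i)\bigr).
\end{equation}
Solleveld determines $HH_i(\cH(G))$ by means of linear combinations of these maps, with $\eta$ tempered. We need only the consequence that \emph{the maps \eqref{eq:family} are jointly injective}.

\begin{proposition}\label{prop:higher}
\begin{enumerate}
\item The map $\ch_{M,\eta}$ does not depend on $P$, and it is equivariant for conjugation of the pair $(M,\eta)$.
\item If $\eta$ is induced from a representation $\eta'$ of a Levi subgroup $L\subset M$, then $\ch_{M,\eta}$ is the composite of $\ch_{L,\eta'}$ with $\bigwedge^i\fa_L\to\bigwedge^i\fa_M$.
\item The maps $\ch_{M,\eta}$, with $M=G$ allowed, are jointly injective.
\end{enumerate}
\end{proposition}
\begin{proof}
The change of variables $(g_0,\dots,g_i)\mapsto(g_1,\dots,g_i;\,g_1\cdots g_ig_0)$ identifies $HH_i(\cH(G))$ with $H_i(G,C_c^\infty(G))$ \cite{BB92}. We compute \eqref{eq:family} on the summand $H_i(G,\cC)$.

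Realize $\pi_\chi$ on functions on a hyperspecial subgroup $K$, and let $H_P\colon G\to\fa_M$ be the Iwasawa projection. Identify $\fa_M$ with the invariant $1$-forms on $X_{\mathrm{nr}}(M)$. Then $d\pi_\chi(g)$ is $\pi_\chi(g)$ followed by multiplication by the function $k\mapsto H_P(kg)$. By cyclicity of the trace, a chain $(g_1,\dots,g_i;f)$ contributes the trace of $\pi_\chi(f)$ followed by multiplication by
\[
b(k)=H_P(kg_1)\wedge\bigl(H_P(kg_1g_2)-H_P(kg_1)\bigr)\wedge\dots\wedge\bigl(H_P(kg_1\cdots g_i)-H_P(kg_1\cdots g_{i-1})\bigr).
\]
We integrate the kernel of $\pi_\chi(f)$ along the diagonal, as in \cite{vD72}. This gives
\[
\int_Kb(k)\,D_{P,\eta\otimes\chi}\bigl(f(k^{-1}\cdot k)\bigr)\,dk.
\]
For $f\in\cC$ this is independent of $\chi$, and $b$ is the cocycle which realizes Shapiro's isomorphism. So on $H_i(G,\cC)$ the map \eqref{eq:family} is $\ch_{M,\eta}$, viewed as an invariant form, up to a non-zero constant depending only on $i$.

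Now (3) is Solleveld's theorem. Part (2) follows by restricting the family attached to $(L,\eta')$ to $X_{\mathrm{nr}}(M)$. For (1), the families attached to two choices of $P$ are isomorphic over a dense open subset of $X_{\mathrm{nr}}(M)$, by the intertwining operators. Their maps \eqref{eq:family} therefore agree on that subset, hence everywhere. Equivariance is transport of structure.
\end{proof}

\section{The depth decomposition on compact elements}

\subsection{Local idempotents}
For $y\in\cB$ and $f\in\cC$ define
\begin{equation}
\eps_yf:=e_{U_y}*(1_{G_y}\cdot f).
\end{equation}
This is an idempotent. Its image is the space $\C[G_y/U_y]$ of functions on $G_y/U_y$, extended by zero to $G$. The family is equivariant for conjugation.

\begin{lemma}\label{lem:consistent}
The $\eps_x$, for $x$ a vertex, form a consistent system. For a facet $c$, the product of the $\eps_x$ over the vertices of $c$ is $\eps_c$.
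\end{lemma}
\begin{proof}
Let $x,y$ be vertices of $c$. Then $U_y\subset U_c\subset G_c\subset G_x$, so convolution by $e_{U_y}$ commutes with multiplication by $1_{G_x}$. Also $U_y$ normalizes $U_x$. This gives (a). The last assertion holds because $G_c=\bigcap G_x$ and $U_c=\prod U_x$ \cite[Proposition I.2.11]{SS97}.

For (b), let $x,y\in\cA$ and $z\in H(x,y)$. If $\psi(z)>m$, then $\max(\psi(x),\psi(y))>m$, since the set where $\psi\le m$ is a half-apartment. Whether the maximum is reached at $x$ or at $y$ is decided by the sign of the gradient of $\psi$ on $y-x$. So the Iwahori decomposition of $U_z$ with respect to $y-x$ gives
\[
U_z=(U_z\cap U_x)(U_z\cap U_y).
\]
Let $h=\eps_yf$. The function $1_{G_z}h$ is left invariant under $U_z\cap U_y$, so $\eps_zh=e_{U_z\cap U_x}*(1_{G_z}h)$. Convolution by $e_{U_z\cap U_x}$ commutes with $1_{G_x}$ and is absorbed by $e_{U_x}$. Hence
\[
\eps_x\eps_zh=e_{U_x}*(1_{G_x}1_{G_z}h).
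\]
This equals $\eps_xh$, because $h$ is supported on $G_y$ and $G_x\cap G_y\subset G_z$.
\end{proof}

\subsection{The projector}
Fix a vertex $x\in\cA$. For an integer $R\ge0$ let $\Sigma_R$ be the fixed locus of $G_{x,R+}$ in $\cB$. It is a finite convex subcomplex, stable under $G_x$, and the $\Sigma_R$ exhaust $\cB$.

\begin{lemma}\label{lem:stable}
Let $f\in\cC$ be supported on $G_x$. Then $p_{\Sigma_R}f$ is independent of $R$ for $R$ large.
\end{lemma}
\begin{proof}
Choose an integer $n\ge m$ such that $f$ is left invariant under $G_{x,n+}$. The $G_x$-conjugates of $f$ have the same two properties.

Every facet is $G_x$-conjugate to a facet of $\cA$, which is unique up to the stabilizer $W_x$ of $x$ in the affine Weyl group. Let $\chi_c$ be the Euler characteristic with compact supports. Then
\[
p_{\Sigma_R}f=\int_\cA1_{\Sigma_R}(y)\,\phi(y)\,d\chi_c(y),\qquad
\phi(y):=\frac{[G_x:G_x\cap G_y]}{|W_xy|}\int_{G_x}\eps_{ky}f\,dk,
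\]
where $dk$ has mass $1$.

Cut $\cA$ into the cones $x+D$, where $D$ is a facet of the decomposition into Weyl chambers. On each cone $|W_xy|$ is constant. Fix $D$, and choose simple roots $\alpha_j$ which are non-negative on $D$. The positive numbers among the $t_j=\alpha_j(y-x)$ are coordinates on the cone.

We claim that, the other coordinates being fixed, $1_{\Sigma_R}\phi$ is a \emph{left continuous} step function of $t_j$ on $(n,\infty)$. Let $y$ have $t_j>n$, and let $y'$ be obtained from $y$ by decreasing $t_j$ slightly.

First, let $\psi$ be an affine root with $\psi(x)\ge0$ and $\psi(y)\ge0$. If its gradient is a positive root then $\psi(y')\ge\psi(x)$, and otherwise $\psi(y')\ge\psi(y)$. So $y'\in H(x,y)$. On the other hand $y$ lies in the closure of the facet of $y'$. It follows that
\[
G_x\cap G_y=G_x\cap G_{y'},\qquad\text{and that}\qquad y\in\Sigma_R\iff y'\in\Sigma_R.
\]

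Second, $U_{y'}$ is generated by its normal subgroup $U_y$ and by the $U_\psi$ with $\psi(y)=m<\psi(y')$. The gradient of such a $\psi$ is a negative root involving $\alpha_j$, so $\psi(x)\ge m+t_j>n$. Hence
\[
U_{y'}=U_y\,(U_{y'}\cap G_{x,n+}).
\]
The function $1_{G_{y'}}f=1_{G_y}f$ is left invariant under $U_{y'}\cap G_{x,n+}$. So $\eps_{y'}f=\eps_yf$. The same holds for the $G_x$-conjugates of $f$, and the claim follows.

A left continuous step function on $(n,\infty)$ which vanishes far out is a combination of indicator functions of intervals $(a,b]$, and these have $\chi_c=0$. Partition the part of the cone where some $t_j>n$ according to the least such $j$, and integrate first over $t_j$. By Fubini's theorem for $\chi_c$, this part contributes $0$. What remains is a bounded set, which lies in $\Sigma_R$ for $R$ large.
\end{proof}

\begin{proposition}\label{prop:split}
Put $\cC_m:=\sum_x\eps_x\cC$ and $\cC^m:=\bigcap_x\ker\eps_x$, where $x$ runs over all vertices. Then $\cC=\cC_m\oplus\cC^m$ as $G$-modules.
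\end{proposition}
\begin{proof}
An element of $\cC_m\cap\cC^m$ is both fixed and killed by $p_\Sigma$ for $\Sigma$ large, by Theorem~\ref{thm:MS}(2). So it is zero. Every element of $\cC$ is a finite sum of functions $f$ as in Lemma~\ref{lem:stable}. For such an $f$, the stable value $f_0$ of $p_{\Sigma_R}f$ lies in $\cC_m$. The difference $f-f_0$ is killed by $\eps_y$ for every vertex $y$ of $\Sigma_R$ and every large $R$, so it lies in $\cC^m$.
\end{proof}

\subsection{Chamber homology at finite depth}
Let $\cK_m$ be the complex
\begin{equation}\label{eq:complex}
\cK_{m,d}:=\bigoplus_{c\subset\overline C,\ \dim c=d}\{\text{class functions on }G_c/U_c\},
\end{equation}
whose differential is the alternating sum of the maps given by inflation followed by induction. Its terms are finite-dimensional, and $\Aut(\C)$ acts on it by permuting the irreducible characters.

\begin{corollary}\label{cor:chamber}
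The space $\cC_m$ is stable under $\Aut(\C)$, and $H_i(G,\cC_m)\simeq H_i(\cK_m)$ equivariantly.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:consistent} and Theorem~\ref{thm:MS}(1) with $\Sigma=\cB$, the module $\cC_m$ has a resolution with terms $\bigoplus_{c\subset\overline C}\cInd_{G_c}^G\C[G_c/U_c]$. These modules are projective, and their coinvariants form the complex $\cK_m$. The power map $g\mapsto g^u$ commutes with conjugation and preserves each $\C[G_c/U_c]$. So it acts on the whole resolution.
\end{proof}

\section{The spectral side}

\subsection{Higher characters and depth}
\begin{proposition}\label{prop:depth}
Let $\eta$ be an irreducible representation of $M$.
\begin{enumerate}
\item If $\eta$ has depth greater than $m$, then $D_{P,\eta}$ vanishes on $\cC_m$.
\item If $\eta$ has depth at most $m$, then $D_{P,\eta}$ vanishes on $\cC^m$.
\end{enumerate}
\end{proposition}
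\begin{proof}
We may assume that $T\subset M$. We identify $M\cdot\cA$ with the extended building of $M$. For $y$ in it, $G_y\cap M=M_y$ and $U_y\cap M=M_{y,m+}$.

(1) Let $f\in\C[G_y/U_y]$. We have $\cB=P\cdot\cA$, and conjugation by $P$ multiplies $D_{P,\eta}$ by scalars. So we may assume that $y\in\cA$. Then $f^P$ is left invariant under $M_{y,m+}$, and $\eta(f^P)=0$.

(2) Let $f\in\cC^m$, so that $\eps_zf=0$ for all $z\in\cB$. Fix $y\in M\cdot\cA$. Let $\lambda$ be a cocharacter of $A_M$ on which the roots of $N$ are positive, and put $z=y+t\lambda$. As $t\to\infty$, the groups $G_z\cap N$ exhaust $N$, and the groups $U_z\cap\overline N$ shrink to $1$. The groups $G_z\cap M$ and $U_z\cap M$ do not change.

For $t$ large, $1_{G_z}f$ is left invariant under $U_z\cap\overline N$. The Iwahori decomposition of $U_z$ gives
\[
\eps_zf=e_{U_z\cap N}*e_{M_{y,m+}}*(1_{G_z}f).
\]
Moreover $G_z\cap P=M_y(G_z\cap N)$ and $f$ has compact support, so $(1_{G_z}f)^P=1_{M_y}f^P$ for $t$ large. Integrating over $N$, we find that $h:=f^P$ satisfies
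\begin{equation}\label{eq:vanish}
e_{M_{y,m+}}*(1_{M_y}h)=0\qquad\text{for all }y.
\end{equation}

Now we use the character formula of \cite{SS97,MS10}. The derived group of $M$ is simply connected. So a compact element of $M$ which stabilizes a facet $c$ of the reduced building of $M$ lies in $M_c$ and fixes $c$ pointwise. Write $h$ as a finite sum of functions $h_j$, each supported in a group $M_{x_j}$. Let $\Sigma$ be a finite convex subcomplex of the reduced building. Since $\eta$ has depth at most $m$, the finite-dimensional spaces
\[
\eta_\Sigma:=\sum_{x\in\Sigma}\eta^{M_{x,m+}}
\]
exhaust $\eta$. Choose $\Sigma$ so large that $\eta_\Sigma$ contains the image of $\eta(h)$, and that $\Sigma$ contains a convex $M_{x_j}$-stable subcomplex $\Sigma_j$ for which $\eta_{\Sigma_j}$ contains the image of $\eta(h_j)$, for each $j$.

For $g\in M_{x_j}$ the subcomplex $\Sigma$ need not be $g$-stable, so we argue one $j$ at a time. By Theorem~\ref{thm:MS}(1) and the Hopf trace formula,
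\begin{equation}\label{eq:hopf}
\tr\eta(h_j)=\sum_{c\subset\Sigma'}(-1)^{\dim c}\tr\eta\bigl(e_{M_{c,m+}}*(1_{M_c}h_j)\bigr)
\end{equation}
for every $M_{x_j}$-stable finite convex $\Sigma'\supset\Sigma_j$. The proofs of Lemmas~\ref{lem:consistent} and~\ref{lem:stable} apply without change to $M$, acting on $C_c^\infty(M^{\cpt})$, with its reduced building. Call $p^M$ the resulting projector of Proposition~\ref{prop:split}. Taking $\Sigma'=\Sigma_R$ with $R$ large in \eqref{eq:hopf} gives $\tr\eta(h_j)=\tr\eta(p^Mh_j)$. Summing over $j$, we get $\tr\eta(h)=\tr\eta(p^Mh)$. Finally $p^Mh=0$ by \eqref{eq:vanish}.
\end{proof}

Both summands of $\cC$ are $G$-stable. Hence $\ch_{M,\eta}$ vanishes on $H_i(G,\cC_m)$ in case (1), and on $H_i(G,\cC^m)$ in case (2).

\subsection{The homology in each degree}
\begin{theorem}\label{thm:homology}
The space $H_i(\cK_m)$ has an $\Aut(\C)$-stable filtration, indexed by $k\ge0$, whose $k$-th graded piece is equivariantly isomorphic to
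\[
\bigoplus_{M:\ \dim\fa_M=k}\Hom_{W(M)}\bigl(\cE_m(M),\textstyle\bigwedge^i\fa_M\bigr).
\]
Here $M$ runs over conjugacy classes, and $\Aut(\C)$ acts trivially on $\fa_M$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:chamber} and Proposition~\ref{prop:split}, we may identify $H_i(\cK_m)$ with the direct summand $H_i(G,\cC_m)$ of $H_i(G,\cC)$. Let $\Fil_k$ be the subspace killed by all $\ch_{L,\eta}$ with $\dim\fa_L>k$. For $k$ the rank of $G$ it is the whole space, and $\Fil_{-1}=0$ by Proposition~\ref{prop:higher}(3).

\smallskip\noindent\emph{The map.}
Let $\xi\in\Fil_k$ and $\dim\fa_M=k$. The linear map $\eta\mapsto\ch_{M,\eta}(\xi)$ is unchanged by unramified twists. It kills properly induced representations by Proposition~\ref{prop:higher}(2), and representations of depth greater than $m$ by Proposition~\ref{prop:depth}(1). By Lemma~\ref{lem:kernel} it defines a map $\cE_m(M)\to\bigwedge^i\fa_M$. This map is $W(M)$-equivariant by Proposition~\ref{prop:higher}(1). We obtain an injection of $\Fil_k/\Fil_{k-1}$ into the stated space.

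\smallskip\noindent\emph{Surjectivity.}
Let $t$ be a compact elliptic element of $M$ which is strongly regular in $G$, and let $S$ be its centralizer. Let $\omega$ be a compact open neighbourhood of $t$ in $S$. We take it so small that the conjugation map $G/S\times\omega\to G$ is an open embedding, and that all functions in $\cE_m(M)$ are constant on $\omega$ and on its $\mathrm N_G(M)$-conjugates. Tensoring with $1_\omega$ gives a $G$-map $C_c^\infty(G/S)\to\cC$. Since $S$ is elliptic in $M$,
\[
H_i(G,C_c^\infty(G/S))=H_i(S,\C)=\textstyle\bigwedge^i\fa_M.
\]
So each $\lambda\in\bigwedge^i\fa_M$ gives a class $\xi_{t,\lambda}\in H_i(G,\cC)$.

Let $Q$ be a parabolic subgroup with Levi factor $L$. The composite of $C_c^\infty(G/S)\to\cC$ with the map to densities on $G/Q$ is convolution with an $S$-invariant measure on $G/Q$. This measure is supported on the finitely many fixed points of $t$, which are the fixed points of $S$. There are none if $\dim\fa_L>k$, or if $\dim\fa_L=k$ and $L$ is not conjugate to $M$. If $L=M$ they are indexed by $W(M)$. For $\eta$ of depth at most $m$, the computation of \cite{vD72} shows that the point $w$ has mass $a\,\Theta_\eta(w^{-1}tw)$. Here $a>0$ depends on neither $w$ nor $\eta$. Therefore
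\[
\ch_{M,\eta}(\xi_{t,\lambda})=a\sum_{w\in W(M)}\Theta_\eta(w^{-1}tw)\,w^{-1}\lambda.
\]

Let $\xi'_{t,\lambda}$ be the component of $\xi_{t,\lambda}$ in $H_i(G,\cC_m)$. By Proposition~\ref{prop:depth} it has the same higher characters as $\xi_{t,\lambda}$ in depth at most $m$, and its other higher characters vanish. So it lies in $\Fil_k$, and its image is given by the last formula. The evaluations at the elements $t$ span the dual of $\cE_m(M)$, because these elements are dense in the compact elliptic regular set. Every equivariant map is an average over $W(M)$, so the images of the $\xi'_{t,\lambda}$ span the summand indexed by $M$.

\smallskip\noindent\emph{Equivariance.}
The set of compact elements of $P$ is a union of compact open subgroups of $P$. On it, $g\mapsto g^u$ preserves the measure and commutes with the projection to $M$. With \eqref{eq:adams} this gives
\[
D_{P,\sigma\eta}(\sigma f)=D_{P,\eta}(f).
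\]
So the filtration is stable and the isomorphisms are equivariant.
\end{proof}

\subsection{Components fixed by \texorpdfstring{$\sigma$}{sigma}}
The following argument with minimal $K$-types is of a standard kind. Let $d_1,\dots,d_r$ be the degrees of the Weyl group.

\begin{proposition}\label{prop:finite}
There is a constant $c_0$, depending only on $G$, such that every Bernstein component fixed by $\sigma$ has depth at most $c_0+2\max_jv(u_p^{d_j}-1)$.
\end{proposition}
\begin{proof}
Let $\fs$ be fixed by $\sigma$ and have depth $\rho$. Choose an irreducible $\pi\in\fs$ which is fully induced from a supercuspidal representation. Then $\sigma\pi$ is induced from an unramified twist of a conjugate of that representation. So $\pi$ and $\sigma\pi$ have the same character on $G^{\cpt}$, and isomorphic restrictions to every compact open subgroup.

We may assume that $\rho$ is large. Put $t=\rho/2+v(p)+1$. Then the exponential is an equivariant bijection $\fg_{x,t}\to G_{x,t}$, and it induces an isomorphism of abelian groups $\fg_{x,t}/\fg_{x,\rho+}\simeq G_{x,t}/G_{x,\rho+}$. Fix a character $\psi_F$ of $F$ which is trivial on $\fp$ but not on $\fo$.

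By \cite{MP94}, for some $x$ in a fixed finite set, $\pi$ contains a character $\psi_F(\langle X,\log(\cdot)\rangle)$ of $G_{x,t}$ with $X\in\fg^*_{x,-\rho}$, such that the coset $X+\fg^*_{x,(-\rho)+}$ contains no nilpotent element. The element $X$ is defined modulo $\Lambda:=\fg^*_{x,(-t)+}$. The representation $\sigma\pi$ contains the character attached to $u_pX$, and hence so does $\pi$. Two characters occurring in an irreducible representation intertwine. So some $G$-conjugate of $X+\Lambda$ meets $u_pX+\Lambda$.

Let $I_1,\dots,I_r$ be homogeneous generators of the invariant polynomials on $\fg^*$, of degrees $d_1,\dots,d_r$. Up to powers of a uniformizer there are finitely many cosets $X+\fg^*_{x,(-\rho)+}$ as above. Each is compact and misses the nilpotent cone. So $|I_j(X)|\ge c_1q^{d_j\rho}$ for some $j$, with $c_1>0$ depending only on $G$. On $X+\Lambda$ and on $u_pX+\Lambda$, the polynomial $I_j$ varies by at most $c_2q^{d_j\rho-\rho/2}$. Since $I_j(u_pX)=u_p^{d_j}I_j(X)$, we get
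\[
|u_p^{d_j}-1|\le c_2c_1^{-1}q^{-\rho/2}.\qedhere
\]
\end{proof}

\section{Main results}

\subsection{The Lefschetz formula}
For a finite group $K$ put $k_\sigma(K):=|\Irr(K)^\sigma|$. By Brauer's permutation lemma,
\begin{equation}\label{eq:pairs}
k_\sigma(K)=\frac1{|K|}\,\bigl|\{(x,g)\in K^2:\ gxg^{-1}=x^u\}\bigr|.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\bG$ be split, semisimple and simply connected over a finite extension $F$ of $\Q_p$, and let $\sigma\in\Aut(\C)$.
\begin{enumerate}
\item For every integer $m\ge0$,
\[
L_m(\sigma)=\sum_{c\subset\overline C}(-1)^{\dim c}\,k_\sigma(G_c/G_{c,m+}).
\]
\item If $u_p$ is not a root of unity, then $\sigma$ fixes finitely many Bernstein components, and $L_m(\sigma)$ is independent of $m$ for $m\ge c_0+2\max_jv(u_p^{d_j}-1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We compute the Lefschetz number of $\sigma^{-1}$ on $\cK_m$ in two ways. On the terms \eqref{eq:complex} it permutes a basis, and this gives the right side. On homology we use Theorem~\ref{thm:homology}. The trace of $\sigma^{-1}$ on $\Hom_{W(M)}(\cE_m(M),\bigwedge^i\fa_M)$ is
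\[
\frac1{|W(M)|}\sum_{w\in W(M)}\tr\bigl(w\sigma\mid\cE_m(M)\bigr)\,\tr\bigl(w^{-1}\mid\textstyle\bigwedge^i\fa_M\bigr).
\]
Since $w$ has finite order and preserves a lattice in $\fa_M$,
\[
\sum_i(-1)^i\tr\bigl(w^{-1}\mid\textstyle\bigwedge^i\fa_M\bigr)=\det(1-w\mid\fa_M).
\]
Summing over $i$ and $M$ gives \eqref{eq:L}.

(2) There are finitely many components of bounded depth, so the first assertion follows from Proposition~\ref{prop:finite}. The operator $w\sigma$ permutes the pieces of $\cE(M)$ indexed by the Bernstein components of $M$, and only the pieces which it fixes contribute to its trace. If it fixes a component of $M$, then $\sigma$ fixes the corresponding component of $G$, which has the same depth. So pieces of depth beyond the stated bound contribute nothing.
\end{proof}

\begin{remark}
When $u_p$ is not a root of unity, the individual terms $k_\sigma(G_c/G_{c,m+})$ need not stabilize as $m$ grows. It is their alternating sum which does. By \eqref{eq:pairs} they count solutions of the relation defining the tame Weil group of a field with residue cardinality ``$u$''. So the Galois action on representations of $G$ is measured by tame parameters with values in $\bG$ itself, over the rings $\fo/\fp^n$.
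\end{remark}

\subsection{The group \texorpdfstring{$\rG_2$}{G2}}
Let $\bG=\rG_2$. The chamber has three vertices, with reductive quotients $\rG_2$, $\SL_3$ and $\SO_4$, and three edges, each with reductive quotient $\GL_2$. The proper Levi subgroups are $T$ and two copies $M_\alpha$, $M_\beta$ of $\GL_2(F)$.

For $j=2,3,6$ let $w_j$ be a rotation of order $j$ in the Weyl group. Let $t_j$ be the number of characters of $T(\fo)/T_{m+}$ fixed by $w_j\sigma$. Let $n$ be the number of classes, modulo unramified twists, of discrete series $\delta$ of $\GL_2(F)$ of depth at most $m$ such that $\sigma\delta$ lies in the class of the contragredient $\delta^\vee$.

\begin{corollary}\label{cor:G2}
For $G=\rG_2(F)$ and every $p$, including $2$ and $3$,
\[
\tr\bigl(\sigma\mid\cE_m(G)\bigr)=\sum_{c\subset\overline C}(-1)^{\dim c}\,k_\sigma(G_c/G_{c,m+})-2n-\frac{t_2}3-\frac{t_3}2-\frac{t_6}6.
\]
\end{corollary}
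\begin{proof}
Let $M$ be $M_\alpha$ or $M_\beta$. By Lemma~\ref{lem:kernel}, the classes of discrete series modulo unramified twists form a basis of $\cE(M)$. The non-trivial element of $W(M)$ acts on them by $\delta\mapsto\delta^\vee$, and on $\fa_M$ by $-1$. So $M$ contributes $n$ to \eqref{eq:L}.

For $T$, only the non-trivial rotations contribute. There are $1$, $2$ and $2$ of them of order $2$, $3$ and $6$, with $\det(1-w)$ equal to $4$, $3$ and $1$. Rotations of the same order are conjugate. So $T$ contributes $(4t_2+6t_3+2t_6)/12$.
\end{proof}

\begin{example}
We compare with the parameters in a case where they are known. Take $\sigma=1$, $m=0$ and $q\equiv1\bmod12$. The groups $\rG_2(\F_q)$, $\SL_3(\F_q)$, $\SO_4(\F_q)$, $\GL_2(\F_q)$ and $T(\F_q)$ have
\[
q^2+2q+9,\qquad q^2+q+8,\qquad q^2+2q+5,\qquad q^2-1,\qquad(q-1)^2
\]
conjugacy classes. The alternating sum is therefore $q^2+3q+26$. We have $n=(q+3)/2$ and $(t_2,t_3,t_6)=(4,3,1)$. Corollary~\ref{cor:G2} gives
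\[
\dim\cE_0(G)=q^2+2q+20.
\]

On the Galois side, the tame enhanced discrete parameters can be sorted by the unipotent class of the $\SL_2$, as in \cite{AX22}. There are $q^2-q$ of them for the trivial class, $q-1$ for each of the two classes of root elements, $21$ for the subregular class and $1$ for the regular class. This gives $q^2+q+20$ discrete series. The other elliptic tempered virtual representations number $(q-1)/2$ for each of $M_\alpha$ and $M_\beta$, and $1$ for $T$. The total is again $q^2+2q+20$.
\end{example}

\end{document}
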